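\documentclass[aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{An analytic bound on the simultaneous enhancement of Higgs couplings in the Georgi-Machacek model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far the Higgs couplings to vector bosons and to fermions can be enhanced together in the Georgi-Machacek model. From absolute vacuum stability and perturbative unitarity we derive a closed-form upper bound on the custodial-triplet mass as a function of the common coupling factor $\kappa$. An explicit potential saturates the bound to better than 0.5\% for $1.02\le\kappa\le1.2$. A simultaneous enhancement therefore forces a minimum increase in $B_s^0$--$\bar B_s^0$ mixing and in the $B_s^0\to\mu^+\mu^-$ rate, whatever the masses and decay modes of the new scalars. With current data and published Standard Model predictions, the Higgs production cross sections cannot all be enhanced by more than 21\%, or by more than 15\% under a tighter statistical prescription. The corresponding values from earlier parameter scans were 39\% and 19\%.
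\end{abstract}

\maketitle

\section{Introduction}

Higgs signal rates at the CERN Large Hadron Collider (LHC) agree well with the Standard Model (SM), but they do not fix the overall size of the Higgs couplings. If every coupling is multiplied by $\kappa>1$, and undetected decays raise the total width to $\kappa^4$ times its SM value, all on-shell rates are unchanged~\cite{Zeppenfeld}. Doublet and singlet scalars cannot produce this ``flat direction'' at tree level. Its standard benchmark is the Georgi-Machacek (GM) model~\cite{GM}, in which isospin triplets contribute to electroweak symmetry breaking without violating custodial symmetry.

Hartling, Kumar and Logan~\cite{HKL2} scanned the GM parameter space subject to theoretical and indirect experimental constraints (see also Ref.~\cite{Carmi}). They found $\kappa\lesssim1.18$ with a conservative (``loose'') treatment of $b\to s\gamma$, and $\kappa\lesssim1.09$ with a ``tight'' one. The tight value benefited from a $1.3\sigma$ deficit of the SM prediction, which has since disappeared~\cite{Misiak}. The flat direction was later studied for larger multiplets~\cite{LoganRentala} and at a muon collider~\cite{ForslundMeade}.

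Other ways of limiting $\kappa$ need further assumptions. Direct searches and global fits~\cite{fits} can be more restrictive than the indirect constraints, but they depend on the branching ratios of the new scalars, and the flat direction requires light states beyond the GM model that may alter these. The off-shell width measurement~\cite{CaolaMelnikov} can be weakened by additional scalars~\cite{offshell}. Electroweak fits of the $hVV$ coupling~\cite{Fischer} do not carry over, because the one-loop $T$ parameter of the GM model is divergent~\cite{GVW}.

The $B$-physics constraints limit the triplet vacuum expectation value (vev) only at fixed custodial-triplet mass $m_3$, and they vanish as $m_3\to\infty$. A limit on $\kappa$ therefore needs an upper bound on $m_3$. Unitarity bounds all the masses if the cubic couplings are absent~\cite{AokiKanemura}, but the general model has a decoupling limit~\cite{HKL}. In Ref.~\cite{HKL2} the accessible masses were found by scanning, which can only approach the boundary of the allowed region from inside.

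In this paper we obtain the upper bound on $m_3$ analytically and show by construction that it is essentially optimal. To our knowledge both results are new. We restrict the cubic couplings by comparing the vacuum energy with the energy at well-chosen field values, an idea familiar from charge- and color-breaking minima in supersymmetry~\cite{Frere}. Combining the mass bound with current $B_s$ data gives
\begin{equation}
 \min(\kappa_V,\kappa_f)<1.10\quad\text{(loose)},\qquad
 \min(\kappa_V,\kappa_f)\le1.07\quad\text{(tight)},
 \label{eq:main}
\end{equation}
where $\kappa_V$ and $\kappa_f$ scale the vector boson and fermion couplings and need not be equal.

Section~\ref{sec:model} fixes our notation and assumptions. We derive the mass bound in Sec.~\ref{sec:bound} and convert it into lower bounds on the $B_s$ observables in Sec.~\ref{sec:B}. Section~\ref{sec:num} compares these with data, and Sec.~\ref{sec:conc} contains our conclusions.

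\section{The model}
\label{sec:model}

The scalars form a bidoublet $\Phi$ and a bitriplet $X$ of SU(2)$_L\times$SU(2)$_R$. We use the most general potential, with the couplings of Refs.~\cite{HKL,HKL2}. An SU(2)$_L$ transformation brings $\Phi$ to the form $\phi\,\mathbf 1/\sqrt2$, and in the Cartesian basis $X$ is a real $3\times3$ matrix~\cite{HKL}. The two tensor structures in the potential become $\Tr(\Phi^\dagger\tau^a\Phi\tau^b)=\phi^2\delta_{ab}/4$ and $\Tr(X^\dagger t^aXt^b)=2(\cof X)_{ab}$, where $\cof X$ is the cofactor matrix. With $|X|^2=\Tr X^TX$, the potential reads
\begin{align}
 V={}&\frac{\mu_2^2}{2}\phi^2+\frac{\mu_3^2}{2}|X|^2+\lambda_1\phi^4+\lambda_2\phi^2|X|^2
 +\lambda_3\Tr[(X^TX)^2]+\lambda_4|X|^4\nonumber\\
 &-\frac{\lambda_5}{2}\phi^2\Tr\cof X-\frac{M_1}{4}\phi^2\Tr X-6M_2\det X .
 \label{eq:V}
\end{align}
The vacuum is $\phi=v_\phi$, $X=v_\chi\mathbf 1$, with $v_\phi^2+8v_\chi^2=v^2=(246~{\rm GeV})^2$. We take both vevs positive. The custodial-triplet mass is
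\begin{equation}
 m_3^2=\left(\frac{M_1}{4v_\chi}+\frac{\lambda_5}{2}\right)v^2 .
 \label{eq:m3}
\end{equation}

We call the custodial singlet of mass $m_h=125$~GeV $h$, whether it is the lighter or the heavier one. It is $h=\cos\alpha\,\phi^{0,r}-\sin\alpha\,H_1^{0\prime}$, where $\phi^{0,r}$ and $H_1^{0\prime}$ are the normalized singlets in $\Phi$ and $X$, and we choose $\cos\alpha>0$. It is convenient to define
\begin{gather}
 t\equiv\tan\theta_H=\frac{2\sqrt2\,v_\chi}{v_\phi},\qquad
 r=\frac{3v_\chi^2}{v_\phi^2}=\frac38t^2,\qquad
 n=\frac{m_h^2}{4v_\phi^2}=\frac{m_h^2}{4v^2}\left(1+\frac83r\right),\nonumber\\
 \gamma=-\frac{\tan\alpha}{\sqrt r},\qquad b=\frac2\gamma-1,\qquad
 \ell=\lambda_2-\frac{\lambda_5}{2},\qquad \lambda_X=\frac{\lambda_3}{3}+\lambda_4 .
\end{gather}
Note that $n/r$ and $n/r^2$ decrease with $r$.

The couplings of $h$ relative to the SM are $\kappa_f=\cos\alpha/\cos\theta_H$ and $\kappa_V=\cos\alpha\cos\theta_H-\sqrt{8/3}\sin\alpha\sin\theta_H$, or
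\begin{equation}
 \kappa_f=\sqrt{\frac{1+t^2}{1+\gamma^2r}},\qquad
 \kappa_V=\frac{1+\gamma t^2}{\sqrt{(1+t^2)(1+\gamma^2r)}} .
 \label{eq:kappas}
\end{equation}
Both can exceed one only if $0<\gamma<\sqrt{8/3}$, which implies $b>0$. In this range, at fixed $r$, $\kappa_V$ increases with $\gamma$ and $\kappa_f$ decreases. They are equal at $\gamma=b=1$ (cf.\ Ref.~\cite{LoganRentala}), where their common value $\kappa$ satisfies
\begin{equation}
 r=\frac{3(\kappa^2-1)}{8-3\kappa^2} .
 \label{eq:rflat}
\end{equation}

We call a parameter point \emph{allowed} if it meets the two tree-level requirements of Ref.~\cite{HKL}. First, the vacuum must be a global minimum of $V$. In particular $V$ is bounded below, and the directions $X=0$, $X\propto\mathbf 1$ and $X$ of rank one (the last two at $\phi=0$) give
\begin{equation}
 \lambda_1\ge0,\qquad \lambda_X\ge0,\qquad \lambda_3+\lambda_4\ge0 .
 \label{eq:bfb}
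\end{equation}
Second, perturbative unitarity, $|{\rm Re}\,a_0|<1/2$, requires~\cite{AokiKanemura,HKL}
\begin{align}
 \sqrt{(6\lambda_1-7\lambda_3-11\lambda_4)^2+36\lambda_2^2}+|6\lambda_1+7\lambda_3+11\lambda_4|&<4\pi,
 & |2\lambda_3+\lambda_4|&<\pi,\nonumber\\
 \sqrt{(2\lambda_1+\lambda_3-2\lambda_4)^2+\lambda_5^2}+|2\lambda_1-\lambda_3+2\lambda_4|&<4\pi,
 & |\lambda_2-\lambda_5|&<2\pi .
 \label{eq:uni}
\end{align}
Since $7\lambda_3+11\lambda_4=6\lambda_X+5(\lambda_3+\lambda_4)\ge6\lambda_X$, these conditions imply
\begin{equation}
 \lambda_1+\lambda_2+\lambda_X\le\frac{2\pi}{3},\qquad
 \lambda_1,\lambda_X\le\frac\pi3,\qquad
 \lambda_2+\ell=\frac32\lambda_2+\frac12(\lambda_2-\lambda_5)\le2\pi .
 \label{eq:unisimple}
\end{equation}
Any additional states responsible for undetected decays are assumed to have a negligible effect on $V$ and on $B$ physics.

\section{Bound on the custodial-triplet mass}
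\label{sec:bound}

\subsection{Vacuum stability}

Set $\phi=v_\phi\varphi$ and $X=v_\chi x\,\mathbf 1$, so that the vacuum is at $\varphi=x=1$. On this plane $U=V/v_\phi^4$ is
\begin{equation}
 U(\varphi,x)=a_1\varphi^2+a_2x^2+\lambda_1\varphi^4+r\ell\,\varphi^2x^2+r^2\lambda_Xx^4-k_1\varphi^2x-k_2x^3,
\end{equation}
with $k_1=rM_1/(4v_\chi)$ and $k_2=6M_2v_\chi^3/v_\phi^4$. Stationarity fixes
\begin{equation}
 a_1=k_1-2\lambda_1-r\ell,\qquad a_2=\tfrac12(k_1+3k_2)-r\ell-2r^2\lambda_X .
\end{equation}
The second derivatives at the vacuum and the depth of the vacuum are then
\begin{gather}
 U_{11}=8\lambda_1,\qquad U_{12}=4r\ell-2k_1,\qquad U_{22}=8r^2\lambda_X+k_1-3k_2,\nonumber\\
 \epsilon\equiv U(0,0)-U(1,1)=\lambda_1+r\ell+r^2\lambda_X-\tfrac12(k_1+k_2).
 \label{eq:hess}
\end{gather}
Two identities follow by substitution, the second for any $u>0$:
\begin{align}
 k_1-r\ell&=3\lambda_1-r^2\lambda_X+\tfrac12(U_{12}+U_{22})-3\epsilon,
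 \label{eq:id1}\\
 U(0,1-1/u)-U(1,1)&=\frac{3u-2}{u^3}\,\epsilon
 +\frac{(1-u)^2}{u^4}\left[\lambda_1u^2+\left(2\lambda_1+\tfrac12U_{12}\right)u+r^2\lambda_X\right].
 \label{eq:id2}
\end{align}

The state $h$ points along $(\delta\varphi,\delta x)\propto(1,\gamma)$. Its eigenvalue equations are $U_{11}+\gamma U_{12}=4n$ and $U_{12}+\gamma U_{22}=4nr\gamma$. In terms of $\eta\equiv\lambda_1-n/2$ they give
\begin{equation}
 U_{12}=-4(1+b)\eta,\qquad U_{22}=4nr+2(1+b)^2\eta .
 \label{eq:eig}
\end{equation}
Equation~(\ref{eq:m3}) reads $m_3^2/v^2=\lambda_2+(k_1-r\ell)/r$. Using either Eq.~(\ref{eq:id1}) or the expression for $U_{12}$ in Eq.~(\ref{eq:hess}), we obtain two exact forms,
\begin{align}
 \frac{m_3^2}{v^2}&=\lambda_2+2n-r\lambda_X+\frac{(2+b^2)\eta+\frac32n-3\epsilon}{r}
 \label{eq:sum1}\\
 &=\lambda_2+\ell+\frac{4\eta}{\gamma r}.
 \label{eq:sum2}
\end{align}

At a global minimum, $\epsilon\ge0$ and the left side of Eq.~(\ref{eq:id2}) is nonnegative. For $u\le2/3$ the first term on its right side is nonpositive, so the square bracket must be nonnegative. With Eq.~(\ref{eq:eig}) this becomes
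\begin{equation}
 (2bu-u^2)\,\eta\le n\left(u+\tfrac12u^2\right)+r^2\lambda_X,\qquad 0<u\le\tfrac23 .
 \label{eq:stab}
\end{equation}

\subsection{The mass bound}

Choose a reference value $r_0\in(0,1)$, and let $n_0$ be the corresponding value of $n$. We call a pair $(b,u)$ with $b>0$ and $0<u\le2/3$ \emph{admissible} if
\begin{equation}
 (1+r_0)(b-u)^2+2r_0-r_0^2\le b^2 .
 \label{eq:adm}
\end{equation}
The square root of the left side is a convex function of $(b,u)$, so the admissible pairs form a convex set. We claim that if $(b,u)$ is admissible, every allowed point with this $b$ and with $r_0\le r\le2$ obeys
\begin{equation}
 \Psi\equiv\frac{m_3^2}{rv^2}\le\frac{2\pi/3+3n_0/2}{r_0}+\frac{n}{r^2}\left(\frac32+w\right),
 \qquad w\equiv\left(1+\frac1{r_0}\right)\left(u+\frac{u^2}{2}\right).
 \label{eq:master}
\end{equation}

To prove this, insert $\epsilon\ge0$ and $\lambda_2\le2\pi/3-\eta-n/2-\lambda_X$ in Eq.~(\ref{eq:sum1}):
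\begin{equation}
 \Psi\le\frac{2\pi/3-\lambda_X+3n/2}{r}-\lambda_X+\frac{(2+b^2-r)\eta+3n/2}{r^2}.
 \label{eq:step1}
\end{equation}
Because $\lambda_X\le\pi/3$, the first term can only increase when $(r,n)$ is replaced by $(r_0,n_0)$. Equation~(\ref{eq:adm}) is equivalent to $2+b^2-r_0\le(1+1/r_0)(2bu-u^2)$. For $\eta\ge0$, Eq.~(\ref{eq:stab}) therefore gives
\begin{equation}
 (2+b^2-r)\,\eta\le nw+(1+1/r_0)\,r^2\lambda_X .
 \label{eq:step2}
\end{equation}
For $\eta<0$ the same inequality holds because its left side is nonpositive. When Eq.~(\ref{eq:step2}) is substituted into Eq.~(\ref{eq:step1}), $\lambda_X$ cancels and Eq.~(\ref{eq:master}) results.

On the flat direction we take $b=1$ and $r_0=r$. The smallest admissible $u$ is
\begin{equation}
 u_0=1-\frac{1-r}{\sqrt{1+r}},
 \label{eq:u0}
\end{equation}
which is below $2/3$ for $1<\kappa\le1.26$. In this range Eq.~(\ref{eq:master}) becomes
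\begin{equation}
 m_3^2\le M^2(\kappa)\equiv\frac{2\pi}{3}v^2
 +\frac{m_h^2}{2\cos^2\theta_H}\left[1+\frac{1+r-(1-r)\sqrt{1+r}}{r^2}\right],
 \label{eq:M}
\end{equation}
with $r$ given by Eq.~(\ref{eq:rflat}). The second term comes from vacuum stability and is set by the measured Higgs mass. It approaches $2m_h^2/\sin^2\theta_H$ for small $\theta_H$.

\subsection{A potential that saturates the bound}
\label{sec:sharp}

The derivation compared the vacuum with only two other field values. We now show that the rest of field space can improve Eq.~(\ref{eq:M}) only marginally. Fix $1.02\le\kappa\le1.2$, so that $0.0248<r<0.359$. Let $u=u_0$ and $\Xi=X/v_\chi$, and consider
\begin{equation}
 \frac{V_*}{v_\phi^4}=\frac{\lambda_1}{3}\left|\varphi^2\mathbf 1-(1-u)\Xi-u\cof\Xi\right|^2
 +\frac{\varphi^2}{3}\left[F\,|\Xi-\mathbf 1|^2+G\left(|\Xi|^2-\Tr\cof\Xi\right)\right].
 \label{eq:sos}
\end{equation}
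The identities $\Tr(\Xi^T\cof\Xi)=3\det\Xi$ and $2|\cof\Xi|^2=|\Xi|^4-\Tr[(\Xi^T\Xi)^2]$ show that $V_*$ has the form of Eq.~(\ref{eq:V}), with
\begin{equation}
 \lambda_X=\frac{\lambda_1u^2}{r^2},\quad \lambda_4=-\lambda_3=\frac32\lambda_X,\quad
 \lambda_2=\frac{F+G}{r},\quad \ell=\frac{F-2u\lambda_1}{r}.
\end{equation}
We choose
\begin{equation}
 \lambda_1=\frac{n}{1-u},\qquad F=n(1+u+2r),\qquad
 \lambda_2=2\sqrt{\left(\frac\pi3-\lambda_1\right)\left(\frac\pi3-\lambda_X\right)},
\end{equation}
where the last relation fixes $G$. Then $V_*$ vanishes at the vacuum, and $U_{12}=-4\lambda_1(1+u)$ and $U_{22}=2\lambda_1(1+u)^2+2F$. These satisfy Eq.~(\ref{eq:eig}) with $b=1$, so $m_h$ is correct and $\kappa_V=\kappa_f=\kappa$.

To check stability in all directions, write $\Xi=x\mathbf 1+A+S$, with $A$ antisymmetric and $S$ symmetric and traceless. The square bracket in Eq.~(\ref{eq:sos}) equals
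\begin{equation}
 3F(x-1)^2+\left(F+\tfrac12G\right)|A|^2+\left(F+\tfrac32G\right)|S|^2 .
\end{equation}
Hence $V_*$ is a sum of squares, and the vacuum is a global minimum, provided $\lambda_2\ge F/(3r)$.

This condition and unitarity follow from simple estimates. The number $u_0$ is the smaller root of $(1+r)(2u-u^2)-r(3-r)$. This expression equals $-r(1-r)^2$ at $u=r$ and $r^2(7-9r)/4$ at $u=3r/2$, so $r<u_0<3r/2$. Over the stated range we therefore have
\begin{equation}
 \lambda_1<0.23,\quad \lambda_1<\lambda_X<\tfrac94\lambda_1<0.52,\quad 1.3<\lambda_2<2.1,\quad
 F/r<3.3,\quad -0.7<\ell<3.3 .
 \label{eq:ranges}
\end{equation}
Thus $\lambda_2>F/(3r)$. The first condition in Eq.~(\ref{eq:uni}) is saturated. The others hold strictly, since $\lambda_4<0.78$, $|\lambda_2-\lambda_5|=|2\ell-\lambda_2|<5.3$, and the left side of the remaining condition is at most $|\lambda_5|+6\lambda_4<10.3$.

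The potential $V_*$ also vanishes at the origin and at $(\varphi,x)=(0,1-1/u)$, so it saturates both stability inequalities. The only slack is in the first relation of Eq.~(\ref{eq:unisimple}), and
\begin{equation}
 \frac{M^2(\kappa)-m_3^2}{v^2}=\left(\sqrt{\pi/3-\lambda_1}-\sqrt{\pi/3-\lambda_X}\right)^2<0.0315
 \label{eq:gap}
\end{equation}
by Eq.~(\ref{eq:ranges}). Since $M^2/v^2>2\pi/3+5n(1+r)/(2r)>3.2$, the mass $m_3$ is within 0.5\% of the bound.

For example, at $\kappa=1.07$ the construction gives $v_\chi=39.14$~GeV, $\lambda_1=0.0936$, $\lambda_2=1.809$, $\lambda_4=-\lambda_3=0.284$, $\lambda_5=1.896$, $M_1=619.0$~GeV and $M_2=-142.0$~GeV. It has $m_3=544.7$~GeV, compared with $M=544.8$~GeV.

Although $V_*$ lies on the boundary of the allowed region, it is a limit of interior points. For small $\delta>0$, let
\begin{equation}
 \frac{V_0}{v_\phi^4}=\frac{n}{2(1+r)}\left(\varphi^2+\frac r3|\Xi|^2-1-r\right)^2
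 +\delta\left(\varphi^2-\frac13|\Xi|^2\right)^2+\delta\,\varphi^2\left(|\Xi|^2-\Tr\cof\Xi\right).
\end{equation}
This potential has the same vevs, $m_h$ and $\gamma$ as $V_*$. It satisfies Eq.~(\ref{eq:uni}) strictly, has a strictly positive quartic part, and is positive except at $\varphi^2=1$, $\Xi=\pm\mathbf 1$. The region defined by Eq.~(\ref{eq:uni}) is convex, and $V_*>0$ at $\varphi^2=1$, $\Xi=-\mathbf 1$. Therefore $(1-s)V_*+sV_0$ is allowed for every $0<s<1$, with a global minimum that is unique up to gauge transformations.

\subsection{Unequal couplings}
\label{sec:unequal}

One might hope to reach a larger enhancement by letting $\kappa_V$ and $\kappa_f$ differ. We exclude this for the two thresholds needed below, $\kappa_0=1.07$ and $1.10$. Let a subscript 0 denote flat-direction values at $\kappa_0$, and let numbers in parentheses refer to $\kappa_0=1.10$:
\begin{equation}
 r_0=0.0952\ (0.1442),\quad u_0=0.1354\ (0.1999),\quad w_0=1.663\ (1.745),\quad
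 \Psi_0\equiv\frac{M^2(\kappa_0)}{r_0v^2}=51.5\ (29.4).
\end{equation}
We show that every allowed point with $\kappa_V\ge\kappa_0$ and $\kappa_f\ge\kappa_0$ satisfies
\begin{equation}
 r\ge r_0,\qquad \Psi\le\Psi_0 .
 \label{eq:dom}
\end{equation}
The first inequality holds because $\min(\kappa_V,\kappa_f)$ at fixed $r$ is largest at $\gamma=1$.

For the second, suppose first that $t^2\ge2.2$. Equation~(\ref{eq:kappas}) gives $\gamma t^2\ge\kappa_0\sqrt{1+t^2}-1>0.91$. Equations~(\ref{eq:sum2}) and (\ref{eq:unisimple}) then give $m_3^2/v^2\le2\pi+32\pi/(9\gamma t^2)<18.6$, so $\Psi<23$.

Now let $t^2<2.2$, so that $r<2$. For $\gamma\le1/2$, the condition $\kappa_V\ge1.07$ would require $t^2>2.22$. Hence $0<b<3$. For $b\le1$ we will use $\kappa_f\ge\kappa_0$ in the form
\begin{equation}
 \sigma\equiv\frac{r_0}{r}\le1-\frac35(1+t_0^2)(\gamma^2-1),\qquad
 \frac{n/r^2}{n_0/r_0^2}=\sigma\,\frac{\sigma+t_0^2}{1+t_0^2}\le\sigma\left[1-\frac35(\gamma^2-1)\right].
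 \label{eq:sigma}
\end{equation}
We divide the range of $b$ into five parts, using $b_0\equiv\sqrt{2r_0-r_0^2}=0.426\ (0.517)$.
\begin{itemize}
\item $2\le b<3$. Here $\gamma\le2/3$, so $\kappa_V\ge1.07$ requires $t^2>0.76$ and hence $r>1/4$. Apply Eq.~(\ref{eq:master}) with reference value $1/4$ in place of $r_0$ and with $u=2/5$. This is admissible at $b=2$ and $b=3$, and so in between. The result is $\Psi<16$.

\item $1\le b\le2$. The choice $u=u_0$ is admissible at both endpoints. Equation~(\ref{eq:master}) gives $\Psi\le\Psi_0$, because $n/r^2\le n_0/r_0^2$.

\item $0.6\le b\le1$. Write $b=1-d$ and take $u=u_0(1+1.75d)$. This is admissible at $d=0$ and $d=0.4$, and so along the segment. Since $u_0<0.2$, we have $w/w_0\le(1+1.75d)(1+0.16d)\le1+2.03d$, and thus $3/2+w\le(3/2+w_0)(1+1.1d)$. Since $\gamma^2\ge1+d$, Eq.~(\ref{eq:sigma}) gives $n/r^2\le(1-0.6d)^2n_0/r_0^2$. The product $(1+1.1d)(1-0.6d)^2$ is at most one, so $\Psi\le\Psi_0$.

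\item $b_0\le b\le0.6$. The choice $u=b_0$ is admissible at both endpoints and gives $w<5.95$. Since $\gamma\ge5/4$, Eq.~(\ref{eq:sigma}) gives $n/r^2<0.383\,n_0/r_0^2$. As $0.383\times7.45<3/2+w_0$, we again find $\Psi\le\Psi_0$.

\item $0<b\le b_0$. Now $\gamma\ge1.402\ (1.318)$, and Eq.~(\ref{eq:sigma}) gives $r>0.34$. Using $b^2<0.27$, $\lambda_2\le2\pi/3$ and $\eta\le\pi/3-n/2$ in Eq.~(\ref{eq:sum1}), we find $\Psi\le(2\pi/3+2n)/r+(2.38+n/2)/r^2<28.1$.
\end{itemize}
This establishes Eq.~(\ref{eq:dom}).

\section{$B$-physics observables}
\label{sec:B}

The only new scalar that matters for the $B_s$ observables is $H_3^\pm$. It contributes like the charged Higgs boson of the Type-I two-Higgs-doublet model, with $\cot\beta$ replaced by $t$~\cite{HKL2}. We use the same leading-order expressions as Ref.~\cite{HKL2}. With $x_{tW}=m_t^2/M_W^2$, $x_{t3}=m_t^2/m_3^2$ and $x_{3W}=m_3^2/M_W^2$, the mass difference~\cite{Mahmoudi} and the leptonic branching ratio~\cite{LiLuPich}, normalized to their SM values, are
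\begin{equation}
 R_{\Delta m}=1+\frac{t^2I_{WH}+t^4I_{HH}}{I_{WW}},\qquad
 \overline R_{s\mu}=\left(1+\frac{x_{tW}\,t^2I_Z}{8|C_{10}^{\rm SM}|}\right)^2,
 \label{eq:R}
\end{equation}
where
\begin{align}
 I_{WW}&=1+\frac{9}{1-x_{tW}}-\frac{6}{(1-x_{tW})^2}-\frac{6x_{tW}^2\log x_{tW}}{(1-x_{tW})^3},\nonumber\\
 I_{WH}&=x_{t3}\left[\frac{(2x_{3W}-8)\log x_{t3}}{(1-x_{t3})^2(1-x_{3W})}
 +\frac{6x_{3W}\log x_{tW}}{(1-x_{tW})^2(1-x_{3W})}-\frac{8-2x_{tW}}{(1-x_{t3})(1-x_{tW})}\right],\nonumber\\
 I_{HH}&=x_{t3}\left[\frac{1+x_{t3}}{(1-x_{t3})^2}+\frac{2x_{t3}\log x_{t3}}{(1-x_{t3})^3}\right],\qquad
 I_Z=-\frac{x_{t3}}{1-x_{t3}}-\frac{x_{t3}\log x_{t3}}{(1-x_{t3})^2}.
\end{align}

The new contributions have integral representations with positive weights, which can be verified by partial fractions. With $P(k)=t^2/(k+m_3^2)$,
\begin{equation}
 \left\{t^2I_{WH},\ t^4I_{HH},\ t^2I_Z\right\}
 =\int_0^\infty\frac{m_t^2\,k\,dk}{(k+m_t^2)^2}
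 \left\{2\,\frac{k+4M_W^2}{k+M_W^2}\,P,\ kP^2,\ P\right\}.
\end{equation}
Since $1/P=\frac38(k/r+v^2\Psi)$, both observables increase with $r$ at fixed $\Psi$ and decrease with $\Psi$ at fixed $r$. Equation~(\ref{eq:M}) then gives, for either observable,
\begin{equation}
 R\ \ge\ R^{\min}(\kappa)\equiv R\big|_{r=r(\kappa),\ m_3=M(\kappa)}
 \label{eq:floor}
\end{equation}
on the flat direction. By Eq.~(\ref{eq:dom}), for $\kappa=1.07$ and $1.10$ the same lower bound holds throughout the region $\kappa_V,\kappa_f\ge\kappa$.

\section{Numerical results}
\label{sec:num}

Table~\ref{tab} lists the values of Eqs.~(\ref{eq:M}) and (\ref{eq:floor}) for $m_t=\bar m_t(\bar m_t)=163$~GeV, $M_W=80.4$~GeV and $|C_{10}^{\rm SM}|=0.938$~\cite{LiLuPich}. The entries are direct evaluations of the closed-form expressions. At each of them the gap in Eq.~(\ref{eq:gap}) amounts to less than 0.5~GeV in $m_3$. An 18\% enhancement of the couplings would raise $\Delta m_{B_s}$ by at least 20\% and the $B_s^0\to\mu^+\mu^-$ rate by at least 18\%.

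\begin{table}[h]
\begin{tabular}{cccccc}
\hline\hline
$\kappa$ & $r$ & $v_\chi$ (GeV) & $M(\kappa)$ (GeV) & $R_{\Delta m}^{\min}$ & $\overline R_{s\mu}^{\min}$\\
\hline
1.04 & 0.0515 & 30.2 & 632 & 1.021 & 1.020\\
1.07 & 0.0952 & 39.1 & 545 & 1.047 & 1.046\\
1.09 & 0.1272 & 43.8 & 517 & 1.068 & 1.065\\
1.10 & 0.1442 & 45.8 & 507 & 1.080 & 1.076\\
1.12 & 0.1801 & 49.5 & 491 & 1.105 & 1.099\\
1.16 & 0.2616 & 55.8 & 473 & 1.166 & 1.151\\
1.18 & 0.3079 & 58.4 & 467 & 1.202 & 1.182\\
\hline\hline
\end{tabular}
\caption{Upper bound on $m_3$ and lower bounds on the two $B_s$ observables along the flat direction $\kappa_V=\kappa_f=\kappa$.}
\label{tab}
\end{table}

We compare these with the following measurements~\cite{LHCbmix,LHCbmumu} and SM predictions~\cite{Albrecht,Czaja}:
\begin{align}
 \Delta m_{B_s}^{\rm exp}&=17.766\pm0.006~{\rm ps}^{-1},&
 \Delta m_{B_s}^{\rm SM}&=18.23\pm0.63~{\rm ps}^{-1},\nonumber\\
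 \overline{\rm BR}_{s\mu}^{\rm exp}&=(3.25^{+0.29}_{-0.28})\times10^{-9},&
 \overline{\rm BR}_{s\mu}^{\rm SM}&=(3.64\pm0.12)\times10^{-9}.
\end{align}
We adopt the two prescriptions of Ref.~\cite{HKL2}. The theoretical uncertainty is scaled by $R$ and added in quadrature to the experimental one. The prediction must then lie within $2\sigma$ of the measurement (tight) or of the best-fit point of the model, which here is the SM limit (loose). This gives
\begin{equation}
 R_{\Delta m}\le1.047\ \text{(tight)},\ \ 1.074\ \text{(loose)};\qquad
 \overline R_{s\mu}\le1.067\ \text{(tight)},\ \ 1.178\ \text{(loose)}.
\end{equation}

The tight mixing limit is reached at $\kappa=1.07$, and the loose one is exceeded at $\kappa=1.10$. Together with Sec.~\ref{sec:unequal}, this gives Eq.~(\ref{eq:main}). The tight $B_s^0\to\mu^+\mu^-$ limit, which needs no bag parameter, also excludes $\min(\kappa_V,\kappa_f)\ge1.10$. On the flat direction the total Higgs width is at most 1.46 (loose) or 1.31 (tight) times its SM value.

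Equations~(\ref{eq:M}) and (\ref{eq:floor}) do not depend on the flavor data, but the numbers in Eq.~(\ref{eq:main}) do. We have used the published SM predictions without refitting the quark mixing matrix. Both scale as $|V_{cb}|^2$, and Ref.~\cite{Czaja} uses the inclusive determination. If the prediction for $\Delta m_{B_s}$ were lower by 5\% or 10\%, the latter being typical of exclusive $|V_{cb}|$, the tight limit on the flat direction would relax to $\kappa\simeq1.12$ or $1.16$. Like Ref.~\cite{HKL2}, we have omitted the QCD corrections to the $H_3^\pm$ contributions~\cite{Urban}.

We have not imposed the $S$ parameter, the $h\to\gamma\gamma$ rate or direct searches. These can only strengthen Eq.~(\ref{eq:main}). The optimality shown in Sec.~\ref{sec:sharp} refers to the constraints used here, and we do not claim that $V_*$ passes the others.

\section{Conclusions}
\label{sec:conc}

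We have shown that a common enhancement of the Higgs couplings in the GM model bounds the custodial-triplet mass from above, as given in Eq.~(\ref{eq:M}). The bound follows from unitarity and from requiring that the vacuum be no higher than two other points, the origin and one point on the triplet axis. A potential written as a sum of squares shows that the full set of tree-level stability and unitarity conditions cannot improve it by more than 0.5\% for $1.02\le\kappa\le1.2$.

The charged triplet scalar therefore cannot decouple from $B$ physics along the flat direction. With the data and predictions quoted above, a simultaneous enhancement of all Higgs production cross sections is limited to 21\% under the prescription that previously gave 39\%, and to 15\% under the tight prescription. The numerical gain draws on more precise $B_s$ inputs. The analytic bound makes these limits valid over the whole parameter space, for either ordering of the singlet masses and for any decay pattern of the new scalars. Further progress from these observables depends mainly on $|V_{cb}|$, the mixing matrix element and the $B_s^0\to\mu^+\mu^-$ measurement, and can be read off from Eq.~(\ref{eq:floor}).

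\begin{thebibliography}{99}
\bibitem{Zeppenfeld} D.~Zeppenfeld, R.~Kinnunen, A.~Nikitenko and E.~Richter-Was, arXiv:hep-ph/0002036.
\bibitem{GM} H.~Georgi and M.~Machacek, Nucl.\ Phys.\ B {\bf 262}, 463 (1985); M.~S.~Chanowitz and M.~Golden, Phys.\ Lett.\ B {\bf 165}, 105 (1985).
\bibitem{HKL2} K.~Hartling, K.~Kumar and H.~E.~Logan, arXiv:1410.5538.
\bibitem{Carmi} D.~Carmi, A.~Falkowski, E.~Kuflik, T.~Volansky and J.~Zupan, arXiv:1207.1718.
\bibitem{Misiak} M.~Misiak {\it et al.}, arXiv:2608.29863; M.~Czaja {\it et al.}, arXiv:2608.29864.
\bibitem{LoganRentala} H.~E.~Logan and V.~Rentala, arXiv:1502.01275.
\bibitem{ForslundMeade} M.~Forslund and P.~Meade, arXiv:2308.02633.
\bibitem{fits} C.-W.~Chiang, G.~Cottin and O.~Eberhardt, arXiv:1807.10660; A.~Ismail, H.~E.~Logan and Y.~Wu, arXiv:2003.02272; C.-W.~Chiang and K.~Enomoto, arXiv:2609.06139.
\bibitem{CaolaMelnikov} F.~Caola and K.~Melnikov, arXiv:1307.4935; CMS Collaboration, arXiv:2607.23352.
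\bibitem{offshell} H.~E.~Logan, arXiv:1412.7577; P.~Stylianou and G.~Weiglein, arXiv:2603.05020.
\bibitem{Fischer} Y.~Fischer {\it et al.}, arXiv:2607.09861.
\bibitem{GVW} J.~F.~Gunion, R.~Vega and J.~Wudka, Phys.\ Rev.\ D {\bf 43}, 2322 (1991).
\bibitem{AokiKanemura} M.~Aoki and S.~Kanemura, arXiv:0712.4053.
\bibitem{HKL} K.~Hartling, K.~Kumar and H.~E.~Logan, arXiv:1404.2640.
\bibitem{Frere} J.-M.~Fr\`ere, D.~R.~T.~Jones and S.~Raby, Nucl.\ Phys.\ B {\bf 222}, 11 (1983).
\bibitem{Mahmoudi} F.~Mahmoudi and O.~St{\aa}l, arXiv:0907.1791.
\bibitem{LiLuPich} X.-Q.~Li, J.~Lu and A.~Pich, arXiv:1404.5865.
\bibitem{LHCbmix} LHCb Collaboration, arXiv:2104.04421.
\bibitem{LHCbmumu} LHCb Collaboration, arXiv:2611.00230.
\bibitem{Albrecht} J.~Albrecht, F.~Bernlochner, A.~Lenz and A.~Rusov, arXiv:2402.04224.
\bibitem{Czaja} M.~Czaja and M.~Misiak, arXiv:2407.03810.
\bibitem{Urban} J.~Urban, F.~Krauss, U.~Jentschura and G.~Soff, arXiv:hep-ph/9710245.
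\end{thebibliography}

\end{document}
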